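\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\Fr}{Fra\"{\i}ss\'e}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Automatic \Fr{} Limits: Structure and Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the \Fr{} limits over finite binary signatures that have automatic presentations. They are exactly those that are first order interpretable in the order of the rationals partitioned into finitely many dense colours. The characterisation holds over every finite relational signature for limits of finite rank. With no assumption on arity or rank, we prove that an automatic \Fr{} limit over a finite relational signature never has the independence property. Finally, we show that the isomorphism problem is decidable for automatic \Fr{} limits of finite rank, and in particular for all binary ones.
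\end{abstract}

\maketitle

\section{Introduction}

\noindent
A structure is automatic if its elements can be named by finite words so that synchronous finite automata recognise the domain and the atomic relations \cite{kn,bg}. Such a structure has a finite description from which every first order query can be evaluated. Two questions have guided the subject. Given a natural class of structures, which of its members are automatic? And can one decide from the automata whether two members are isomorphic?

Khoussainov, Nies, Rubin and Stephan \cite{knrs} showed that the class has to be restricted, since isomorphism of arbitrary automatic structures is $\Sigma^1_1$-complete. This remains so for linear orders, and the problem is undecidable even for equivalence relations \cite{kll}. Complete characterisations are known for ordinals \cite{delhomme}, Boolean algebras \cite{knrs} and finitely generated groups \cite{ot}; see \cite{bgr} for a survey.

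We consider the countable homogeneous structures over finite relational signatures, which we call \emph{\Fr{} limits}. The order of the rationals is automatic. The random graph is not \cite{delhomme,knrs}, and neither are the random $K_p$-free graphs or the random partial order \cite{knrs}. These negative results were obtained one structure at a time, by combining a counting bound with a combinatorial lemma about the structure in question. To our knowledge no general criterion was known. Nor can one go through a list of cases. There are continuum many homogeneous directed graphs \cite{henson}, and homogeneous structures have not been classified even for binary signatures.

For the first question we prove two theorems. Theorem~\ref{thm:nip} says that \emph{no automatic \Fr{} limit has the independence property}. It covers all the negative examples above, and it implies that a \Fr{} limit without the strict order property is automatic if and only if it is stable. Theorem~\ref{thm:main} is a structure theorem. Let $\Q_k$ be the order of the rationals partitioned into $k$ dense colours. Then \emph{a \Fr{} limit over a binary signature is automatic if and only if it is interpretable in some $\Q_k$}. So the obvious examples generate all the others. The theorem holds in any arity for limits of finite rank, a notion recalled in Section~2. It also identifies the only two obstructions: the independence property, and definable linear orders with unboundedly many disjoint dense subsets. Some limits of infinite rank, such as dense trees, are automatic. The two obstructions apply in infinite rank as well, but there we do not obtain a classification.

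For the second question, Theorem~\ref{thm:iso} shows that \emph{isomorphism of automatic \Fr{} limits of finite rank is decidable}.

The new argument about automata is a compression. Using the minimal ideal of a transition monoid, we replace a suitable shattered set of $N$ elements by an isomorphic set named by words of length $O(\log N)$. Homogeneity forces the copy to be shattered too, and this contradicts the counting method of \cite{knrs}. The model theory builds on Simon's classification of NIP $\omega$-categorical structures of rank one \cite{simon}, from which we quote one consequence. Our treatment of definable orders adapts his notions of intertwining and of local relations. Onshuus and Simon \cite{os} proved a coordinatisation theorem and a triviality property for NIP limits of finite rank; we give a direct proof of the form that we need. The model for the structure theorem is Lachlan's result that stable \Fr{} limits are interpretable in $(\Q,<)$ \cite{lachlan}.

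Section~2 fixes notation and states the results that we quote. Section~3 establishes the two obstructions. Section~4 proves the structure theorem, and Section~5 treats the isomorphism problem.

\section{Preliminaries}

\noindent
The \emph{convolution} $w_1\otimes\dots\otimes w_n$ of a tuple of words is obtained by padding them with blanks to equal length and reading them in parallel. A relation on words is \emph{regular} if the convolutions of its tuples form a regular language. A structure is \emph{automatic} if it has a copy, called a presentation, whose domain and atomic relations are regular. For a set $X$ of words, $X^{\le n}$ consists of its members of length at most $n$.

\begin{fact}[\cite{kn,bg,knrs}]\label{fact:aut}
\begin{enumerate}
\item A relation that is first order definable from regular relations is effectively regular. Structures interpretable in automatic structures are automatic.
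\item If $R$ is regular and for each $u$ there are finitely many $v$ with $R(u,v)$, then there is $c$ such that $R(u,v)$ implies $|v|\le |u|+c$.
\end{enumerate}
\end{fact}

\noindent
Comparison of lengths and the length-lexicographic order are regular. The structure $\Q_k$ is automatic: order $\{0,1\}^*1$ lexicographically and colour each word by its length modulo $k$.

A \emph{\Fr{} limit} is a countably infinite structure $\M$ over a finite relational signature in which every isomorphism between finite substructures extends to an automorphism. It is determined by its \emph{age}, the class of finite structures that embed in it. It is $\omega$-categorical and eliminates quantifiers \cite{hodges}. Throughout, $r\ge2$ bounds the arities. The signature is \emph{binary} if we can take $r=2$.

We work in $\M^{\rm eq}$. Thus a \emph{sort} is a quotient of some $M^d$ by an equivalence relation definable without parameters, and finite tuples are treated as elements. \emph{Definable} means definable with parameters. Each definable set has a \emph{code}, an element with the same stabiliser. Parameter sets $A,B,C$ are finite, and $BC$ denotes $B\cup C$. The algebraic closure $\acl(B)$ is taken in $\M^{\rm eq}$; it is finite in each sort. Let $\Gamma_B$ be the group of automorphisms that fix $\acl(B)$ pointwise. It has finitely many orbits on each sort, the \emph{strong types} over $B$. A subset of a sort is \emph{almost $B$-definable} if it is $\Gamma_B$-invariant, or equivalently if it is definable and its code lies in $\acl(B)$.

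A formula $\varphi(x,y)$ \emph{shatters} a finite set $Y$ if each subset of $Y$ has the form $\{y\in Y:\varphi(a,y)\}$. The structure has the \emph{independence property} if some formula shatters arbitrarily large sets, and is \emph{NIP} otherwise. This property of a formula is symmetric in $x$ and $y$. Quantifier elimination and the Sauer--Shelah lemma give the following.

\begin{fact}\label{fact:poly}
If a \Fr{} limit $\M$ is NIP, then for each sort there is $d$ such that the number of types in that sort over an $n$-element subset of $M$ is $O(n^d)$.
\end{fact}

\noindent
We use the rank of \cite[Section 2.4]{simon}, also called thorn rank. Nonempty definable sets have rank at least $0$. We put $\rk(X)\ge n+1$ if there are a definable finite-to-one map $X_1\to X$ and a definable map from $X_1$ onto an infinite set, all of whose fibres have rank at least $n$. Then $\rk(a/B)$ is the rank of the set of realisations of the type of $a$ over $B$. Write $a\perp_C B$, and say that $a$ is \emph{independent} of $B$ over $C$, if $\rk(a/BC)=\rk(a/C)$.

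\begin{fact}[{\cite[Section 2.4]{simon}}]\label{fact:rank}
Suppose that $\M$ has finite rank.
\begin{enumerate}
\item $\rk(a/B)=0$ if and only if $a\in\acl(B)$.
\item $\rk(ab/C)=\rk(a/bC)+\rk(b/C)$. Hence independence is symmetric and transitive, and algebraic closure satisfies exchange on elements of rank one.
\item For all $B$ and $C$, each strong type over $C$ has an element $a$ with $a\perp_C B$.
\item If $a\notin\acl(C)$, there are $A\perp_C a$ and $e\in\acl(CAa)$ with $\rk(e/CA)=1$.
\end{enumerate}
\end{fact}

\noindent
Part (4) unwinds the definition. Let $A$ define the two maps witnessing the rank of the type of $a$, let $e$ be a nonalgebraic point of the infinite set, take a point of maximal rank in its fibre, and apply (2) and an automorphism over $C$. Note also that a set of rank one has no definable equivalence relation with infinitely many infinite classes.

\begin{fact}[{\cite[Lemma 7.1 and Theorem 1.3(3)]{simon}}]\label{fact:simon}
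\begin{enumerate}
\item Every \Fr{} limit over a binary signature has finite rank.
\item Let $\D$ be $\omega$-categorical, NIP, unstable and of rank one. Suppose that it is primitive, that is, no nontrivial equivalence relation on its domain is definable without parameters. Then a linear order of its domain is definable with finitely many parameters.
\end{enumerate}
\end{fact}

\section{Proving Non-Automaticity via Compression}

\noindent
In this section $\M$ is an automatic presentation of a \Fr{} limit, with no assumption on its rank. We identify each element of a sort with the length-lexicographically least convolution of a tuple that represents it. Each sort then becomes a regular language, and its elements of length at most $n$ are definable over $M^{\le n}$.

\subsection{Dense colours}

We first need the counting bounds of \cite{knrs} in a form that is uniform over all definable sets, however many parameters they use.

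\begin{lem}\label{lem:count}
For each sort $S$ there are constants $c$ and $K_0$ such that:
\begin{enumerate}
\item every type in $S$ over $M^{\le n}$ is realised in $S^{\le n+c}$;
\item if $X\subseteq S$ is definable, then $|X^{\le n+c}|\le K_0|X^{\le n}|$ for all sufficiently large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R(x,x',1^n)$ say that $x$ and $x'$ have the same type over $M^{\le n}$. By homogeneity this means that they have representatives with the same atomic type over $M^{\le n}$. So $R$ is regular. For each $n$ there are finitely many classes, and Fact~\ref{fact:aut}(2), applied to their least elements, gives (1).

Let $\Delta$ be the alphabet of $S$, with $|\Delta|\geq2$, and let a deterministic automaton for $R$ have $p$ states. A definable set is a finite disjoint union of sets $X=\{x:R(x,x_0,1^m)\}$, so it suffices to treat these. Suppose $n-p\ge\max(|x_0|,m)$. If a word of length $n-p$ has an extension in $X$, then it has one in $X^{\le n}$. Hence the words in $X$ have at most $|X^{\le n}|$ prefixes of length $n-p$, and we can take $K_0=1+|\Delta|^{p+c+1}$.
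\end{proof}

\noindent
A subset of a linear order is \emph{dense} if it meets every interval $(x,y)$ with $x<y$.

\begin{definition}
A \Fr{} limit has \emph{few colours} if for each sort $S$ there is a number $K(S)$ such that no infinite definable linear order on a subset of $S$ has $K(S)$ pairwise disjoint definable dense subsets.
\end{definition}

\begin{prop}\label{prop:colours}
Every automatic \Fr{} limit has few colours.
\end{prop}

\begin{proof}
Let $X\subseteq S$ be an infinite definable order with $K$ disjoint definable dense subsets. For large $n$ all of these are definable over $M^{\le n}$. Between any two consecutive points of $X^{\le n}$ there are then at least $K$ types over $M^{\le n}$. Lemma~\ref{lem:count} gives
\[
K\,(|X^{\le n}|-1)\le |X^{\le n+c}|\le K_0\,|X^{\le n}|
\]
for all large $n$. So $K\le K_0$.
\end{proof}

\subsection{The independence property}

The next lemma puts a formula with the independence property into a normal form.

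\begin{lem}\label{lem:blocks}
Suppose that $\varphi(x,y)$ has the independence property, where $x$ and $y$ are tuples of variables over $M$. There are words $u,\beta_0,\beta_1,v$ with $|\beta_0|=|\beta_1|$, and tuples $a'_1,a'_2,\dots$, with the following property. For every nonempty binary word $w=w_1\cdots w_m$, the word
\[
b_w=u\,\beta_{w_1}\cdots\beta_{w_m}v
\]
is, up to trailing blanks, the convolution of a tuple from $M$, and for $j\le m$ the formula $\varphi(a'_j,b_w)$ holds if and only if $w_j=1$.
\end{lem}

\begin{proof}
Identify a tuple with its convolution followed by infinitely many blanks. Write $b[s,t)$ for the factor of $b$ at positions $s,\dots,t-1$. Fix a deterministic automaton that reads pairs of such words and outputs \emph{true}, \emph{false} or \emph{invalid}. The last output means that one of the words does not name a tuple; otherwise the output is the value of $\varphi$. We may assume that trailing blanks do not change the output.

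Since $\M$ is saturated, there are tuples $a_0,a_1,\dots$ such that every finite pattern of truth values $\varphi(a_i,b)$ is attained by some $b$. Passing to a subsequence, we obtain an infinite word $\xi$ and positions $t_0<t_1<\cdots$ such that $a_i$ agrees with $\xi$ before $t_i$ and is blank from $t_{i+1}$ on.

Define the \emph{profile} of $b$ at $t$ to be the pair $(q,f)$, where $q$ is the state reached on $\xi[0,t)\otimes b[0,t)$, and $f(s)$ is the output obtained from state $s$ by reading blanks against $b[t,\infty)$. Let $H$ exceed the number of possible profiles. Choose $b^1,\dots,b^H$ such that, for all $i$ in a sufficiently long initial segment, $\varphi(a_i,b^h)$ holds just when $i\equiv h\pmod H$. By the pigeonhole principle there are multiples $k<l$ of $H$ in this segment such that each $b^h$ has the same profile at $t_k$ as at $t_l$. Two of these words, $b^h$ and $b^{h'}$, have the same such profile $(q,f)$. Take $i\equiv h\pmod H$ with $k\le i<l$, and put
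\[
u=b^h[0,t_k),\quad \beta_1=b^h[t_k,t_l),\quad \beta_0=b^{h'}[t_k,t_l),\quad v=b^h[t_l,\infty),
\]
\[
a'_j=\xi[0,t_k)\;\xi[t_k,t_l)^{\,j-1}\;a_i[t_k,\infty).
\]
On $(a'_j,b_w)$ the automaton enters the $j$th block in state $q$. It leaves that block in the state that it has at position $t_l$ on $(a_i,b^h)$ if $w_j=1$, and on $(a_i,b^{h'})$ if $w_j=0$. The rest of $a'_j$ is blank. The rest of $b_w$ induces the function $f$, because $v$ does and prefixing $\beta_0$ or $\beta_1$ preserves this. So the output is \emph{true} if $w_j=1$ and \emph{false} if $w_j=0$. In particular both words are valid.
\end{proof}

\begin{thm}\label{thm:nip}
Every automatic \Fr{} limit is NIP.
\end{thm}

\begin{proof}
Suppose not, and take $\varphi$ and $b_w$ as in Lemma~\ref{lem:blocks}. A finite automaton computes the atomic type of $r$ tuples of the length of $y$. Its transition monoid yields a surjective morphism $\eta$ from $(\{0,1\}^r)^*$ to a finite monoid $T$ with the following property: for nonempty binary words $w^1,\dots,w^r$ of equal length, the atomic type of $(b_{w^1},\dots,b_{w^r})$ depends only on $\eta(w^1\otimes\dots\otimes w^r)$.

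Choose $p\geq1$ such that $s^p$ is idempotent for all $s\in T$. Choose a nonempty word $\gamma$ such that $\eta(\gamma)$ lies in the minimal ideal of $T$. Recall that if $e$ is an idempotent of the minimal ideal, then $eTe$ is a group with identity $e$.

Let $N$ be large. There are binary words $u_1,\dots,u_N$ of a common length $O(\log N)$ such that $\gamma$ is a factor of $u_{j_1}\otimes\dots\otimes u_{j_r}$ whenever $j_1<\dots<j_r$. Indeed, random words of length $m|\gamma|$ fail with probability at most $N^r(1-2^{-r|\gamma|})^m$. Let $z_1,\dots,z_N$ be binary words of length $2^N$ whose convolution contains every letter of $\{0,1\}^N$. Put
\[
x_j=u_j^{\,p},\qquad y_j=(x_j\,z_j\,x_j)^p .
\]
By Lemma~\ref{lem:blocks}, $\varphi$ shatters the $N$ distinct tuples $b_{y_1},\dots,b_{y_N}$.

Fix $j_1<\dots<j_r$. Then $e=\eta(x_{j_1}\otimes\dots\otimes x_{j_r})$ is an idempotent of the minimal ideal. For some $s\in T$ we have
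\[
\eta(y_{j_1}\otimes\dots\otimes y_{j_r})=(ese)^p=e,
\]
because $e$ is the only idempotent of $eTe$. An atomic formula involves at most $r$ of the tuples. Hence $(b_{x_1},\dots,b_{x_N})$ and $(b_{y_1},\dots,b_{y_N})$ have the same atomic type. By homogeneity an automorphism maps one to the other, so $\varphi$ shatters $b_{x_1},\dots,b_{x_N}$ as well.

These tuples lie in $M^{\le n}$ for some $n=O(\log N)$. So there are at least $2^N$ types over $M^{\le n}$ in the sort of $x$. But Lemma~\ref{lem:count}(1) bounds their number by $2^{O(n)}=N^{O(1)}$.
\end{proof}

\noindent
For example, a \Fr{} limit is not automatic if some definable binary relation induces every finite bipartite graph between suitable sets. This applies to the random graph, the random $K_p$-free graphs, the random partial order, the random tournament and Henson's directed graphs.

\begin{cor}
A \Fr{} limit without the strict order property is automatic if and only if it is stable.
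\end{cor}

\begin{proof}
An NIP theory without the strict order property is stable \cite{shelah}. Conversely, stable \Fr{} limits are interpretable in $(\Q,<)$ \cite{lachlan}.
\end{proof}

\begin{example}
Theorem~\ref{thm:nip} fails if we assume only $\omega$-categoricity. Take two copies of the space of finitely supported sequences over the two-element field, with addition and the pairing $\sum_i x_iy_i$. This structure is automatic and $\omega$-categorical, and the pairing shatters every finite linearly independent set.
\end{example}

\section{Automatic \Fr{} Limits of Finite Rank}

\noindent
We now show that in finite rank there is no further obstruction. Until Theorem~\ref{thm:main}, $\M$ is a \Fr{} limit of finite rank $\rho$ that is NIP and has few colours. We first give each element at most $\rho$ coordinates. We then show that the coordinates range over copies of $\Q_k$, and finally apply Ramsey's theorem.

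\subsection{Coordinates}

\begin{lem}\label{lem:trivial}
If $\rk(e/B)=1$ and $e\in\acl(Bxy)$, then $e\in\acl(Bx)$ or $e\in\acl(By)$.
\end{lem}

\begin{proof}
Take a counterexample with $\rk(x/B)+\rk(y/B)$ minimal. Both ranks are positive. Suppose $\rk(x/B)\ge2$. By Fact~\ref{fact:rank} there are $A\perp_B xye$ and $x_1\in\acl(BAx)$ with $\rk(x_1/BA)=1$. Then $x,y,e$ remain a counterexample over $BA$. If $e\in\acl(BAx_1y)$, then $x_1,y,e$ form a smaller counterexample over $BA$. Otherwise $x,y,e$ form a smaller one over $BAx_1$. Hence $x$, and likewise $y$, has rank one over $B$.

So $x,y,e$ form a \emph{triangle}: over $B$ they have rank one, they are pairwise independent, and each is algebraic over the other two. Work over $B$, and let $D$ be the set of conjugates of $x$, $y$ and $e$. Every element of $D$ lies in a triangle in $D$, and algebraic closure is a pregeometry on $D$. An element that is algebraic over an independent set is algebraic over a least subset of it, which we call its \emph{carrier}.

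For each $j$ there are independent $x_1,\dots,x_j\in D$ and some $e_j\in D$ with carrier $\{x_1,\dots,x_j\}$. Start with $e_1=x_1$. Given $e_j$, choose a triangle $e_j,x_{j+1},e_{j+1}$ with $x_{j+1}\perp_{e_j}x_1\dots x_j$. The carrier of $e_{j+1}$ contains $x_1,\dots,x_j$ because $e_j\in\acl(e_{j+1}x_{j+1})$. It contains $x_{j+1}$ because $x_{j+1}\in\acl(e_je_{j+1})$.

Fix $j$ and $N$. For $i=j,j-1,\dots,1$ in turn, choose a set $X_i$ of $N$ independent conjugates of $x_i$ over $x_1\dots x_{i-1}X_{i+1}\dots X_j$. The union $X$ of these sets is independent, and every tuple in $X_1\times\dots\times X_j$ has the type of $(x_1,\dots,x_j)$. So each of these $N^j$ tuples is a carrier. Elements with different carriers have different types over $X$, and $|X|=jN$. For large $j$ this contradicts Fact~\ref{fact:poly} as $N\to\infty$.
\end{proof}

\begin{prop}\label{prop:coord}
There is a subset $P$ of a sort, definable without parameters, such that the sets $\co(Y)=P\cap\acl(Y)$ satisfy
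\[
\co(YY')=\co(Y)\cup\co(Y')\qquad\text{and}\qquad \rk(Y/C)=|\co(Y)\setminus\co(C)|
\]
for all finite $Y,Y',C\subseteq\M^{\rm eq}$.
\end{prop}

\begin{proof}
Whenever $\rk(e/B)=1$, put
\[
Z(B,e)=\{y\in M: e\in\acl(By)\}.
\]
Say that $Y$ \emph{captures} $Z(B,e)$ if $e\in\acl(BY)$. This depends only on the set $Z(B,e)$, since it holds just when every finite $Y'\subseteq M$ with $Y\subseteq\acl(Y')$ meets $Z(B,e)$. One direction of this is Lemma~\ref{lem:trivial}; for the other, choose $Y'\perp_Y Be$. In particular $Z(B,e)$ is nonempty.

Let $E(Y)$ be the collection of sets captured by $Y$. It depends only on $\acl(Y)$, and $E(\emptyset)=\emptyset$. By Lemma~\ref{lem:trivial}, $E(YY')=E(Y)\cup E(Y')$.

Suppose that $\rk(x/C)=1$. We claim that $E(Cx)\setminus E(C)=\{Z(C,x)\}$. Clearly $Z(C,x)$ belongs to the left side. If $Z(B,e)$ does, then $e$ and $x$ have rank one and are interalgebraic over $BC$. By Lemma~\ref{lem:trivial},
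\[
Z(B,e)=Z(BC,e)=Z(BC,x)=Z(C,x).
\]

Next we prove $|E(a)\setminus E(C)|=n$ by induction on $n=\rk(a/C)$. The case $n=0$ is clear. For $n>0$ take $A,e$ from Fact~\ref{fact:rank}(4). Then $\rk(a/CAe)=n-1$, so the claim and the induction hypothesis give $|E(a)\setminus E(CA)|=n$. Thus $|E(a)\setminus E(C)|\ge n$. Given finitely many sets $Z(B_i,e_i)$ in $E(a)\setminus E(C)$, we can choose $A$ independent of all the $B_ie_i$ over $C$. Then $CA$ captures none of them, so there are at most $n$.

Each of our sets lies in $E(y)$ for some $y\in M$, so they form finitely many orbits. Choose codes for them invariantly in one sort, let $P$ be the set of these codes, and identify each set with its code. As $E(Y)$ is finite and invariant over $Y$, it is contained in $\acl(Y)$.

For the reverse inclusion $P\cap\acl(Y)\subseteq E(Y)$, it suffices to see that the code $f$ of $Z=Z(B,e)$ captures $Z$. We have $f\in\acl(Be)$. If $f\in\acl(B)$, then $Z=Z(B,e')$ for infinitely many conjugates $e'$ of $e$. For $y\in Z$ they would all lie in $\acl(By)$, which is impossible. So $f\notin\acl(B)$, and $e\in\acl(Bf)$ by exchange.
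\end{proof}

\noindent
We call the elements of $P$ \emph{coordinates}. The following consequences will be used freely: $\acl(Y)=\acl(\co(Y))$; the relation $Y\perp_C Y'$ holds just when $\co(Y)\cap\co(Y')\subseteq\co(C)$; and a set with code $c$ is almost $B$-definable just when $\co(c)\subseteq\co(B)$.

If $f\in P$ codes $Z$, then $Z=\{y\in M:f\in\co(y)\}$. So interalgebraic coordinates are equal, and the relation $f\in\co(g)$ partially orders $P$. A finite set $b\subseteq P$ is \emph{closed} if $\co(b)=b$, that is, if it is downward closed. The \emph{base} of $f$ is the closed set $f^-=\co(f)\setminus\{f\}$. For a base $b$ let
\[
P_b=\{f\in P:f^-=b\}.
\]
This set has rank one. There are finitely many bases up to automorphism.

\subsection{Lines}

A \emph{line over $C$} is an infinite strong type $D\subseteq P_b$ over $C$, where $b\subseteq\co(C)$, together with an almost $C$-definable linear order. The order has no endpoints. It is dense, because $D\cap\acl(Cf)=\{f\}$ for $f\in D$. So its Dedekind completion $\overline D$ is a copy of the real line.

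For $B\supseteq C$, a point $\xi\in\overline D$ is \emph{$B$-special} if $\{x\in D:x<\xi\}$ is almost $B$-definable. It is \emph{special} if this holds for some $B$, and we then identify it with the code of that set. There are finitely many $B$-special points, and no $C$-special ones. In the next five lemmas $D\subseteq P_b$ is a line over $C$.

\begin{lem}\label{lem:closure}
The closure in $\overline D$ of an almost $B$-definable set of special points, or of points of $D$, is a finite union of points and intervals, and its boundary points are $B$-special.
\end{lem}

\begin{proof}
The components of the complement induce a $\Gamma_B$-invariant equivalence relation with infinite classes on a subset of $D$. Since $D$ has rank one, there are finitely many components. Their endpoints are therefore fixed by $\Gamma_B$.
\end{proof}

\begin{lem}\label{lem:label}
Every special point $\xi$ has rank one over $C$. Thus $\co(\xi)\setminus\co(C)$ has a single element $\ell(\xi)$, and $\xi$ is $B$-special if and only if $\ell(\xi)\in\co(B)$.
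\end{lem}

\begin{proof}
Suppose $s=\rk(\xi/C)\ge2$. Let $g$ be maximal in $\co(\xi)\setminus\co(C)$, and let $B=C\cup(\co(\xi)\setminus\{g\})$. The strong type $G$ of $\xi$ over $B$ is infinite. By Lemma~\ref{lem:closure} it is dense in an open interval around some $d\in D\setminus\co(B)$.

Take any number of conjugates $(B_i,G_i)$ of $(B,G)$ under $\Gamma_{Cd}$, with the $B_i$ independent over $Cd$. The $G_i$ are dense in a common interval around $d$. The sets $\co(B_i)\setminus\co(C)$ are pairwise disjoint and have size $s-1$. If $\xi'\in G_i\cap G_j$ with $i\ne j$, then the $s$-element set $\co(\xi')\setminus\co(C)$ contains two of them, and so is their union. Hence $G_i\cap G_j$ is contained in $\acl(B_iB_j)$ and is finite. Removing these intersections, we contradict few colours in the sort of $\xi$.
\end{proof}

\noindent
We call $\ell(\xi)$ the \emph{label} of $\xi$. Its base is contained in $\co(C)$, and $\ell(d)=d$ for $d\in D$. A \emph{cover} of a strong type over $C$ is a strong type $W$ over $C$ with an almost $C$-definable finite-to-one map $\pi$ onto it. The identity map is an example; other covers are needed only in Section~5.

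\begin{lem}\label{lem:nosplit}
Let $\pi:W\to D$ be a cover, let $B\supseteq C$, and let $J\subseteq\overline D$ be an open interval without $B$-special points. Then $\pi^{-1}(J)$ is contained in one strong type over $B$.
\end{lem}

\begin{proof}
Call such a pair $(J,B)$ admissible. The strong types over $B$ partition $\pi^{-1}(J)$, and by Lemma~\ref{lem:closure} each class has dense image in $J$. By few colours, boundedly many strong types over $B$ meet $D\cap J$. The number of classes above each of them is at most the size of a fibre of $\pi$. So the number of classes has a maximum $n$ over all admissible pairs. A pair that attains it is a \emph{chart}.

If two charts $(J,B)$ and $(J',B')$ overlap, then $(J\cap J',BB')$ is admissible by Lemma~\ref{lem:label}. Its partition refines two partitions with $n$ classes each. By maximality the two charts induce the same partition above $J\cap J'$.

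The union of the intervals of all charts is $\Gamma_C$-invariant. As in Lemma~\ref{lem:closure}, it has finitely many components, with $C$-special endpoints, so it is all of $\overline D$. The germs of the classes therefore form an $n$-sheeted covering space of $\overline D$. A covering of the real line is trivial. Assigning to $w\in W$ the sheet through the germ of its class at $\pi(w)$ gives a $\Gamma_C$-invariant equivalence relation on $W$ with $n$ classes. Each class is almost $C$-definable, so $n=1$.
\end{proof}

\begin{lem}\label{lem:unique}
Any almost $C$-definable linear order $<'$ on $D$ equals $<$ or its reverse.
\end{lem}

\begin{proof}
Add endpoints $\pm\infty$ to the completions of both orders. Let $\xi$ be a point of the first. By Lemmas~\ref{lem:label} and~\ref{lem:nosplit}, for all $x\in D$ with at most one exception, the truth value of $y<'x$ is constant for $y\in D$ near $\xi$. So $y$ converges in the second completion as it tends to $\xi$ in the first. The identity of $D$ thus extends to a continuous map between the completions. By symmetry this map is a homeomorphism. A homeomorphism between real intervals is monotone.
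\end{proof}

\noindent
Let $\xi$ be special, and let $G$ be the strong type of $g=\ell(\xi)$ over $C$. An element of $\Gamma_C$ that fixes $g$ permutes the finitely many $Cg$-special points and preserves their order, so it fixes $\xi$. Therefore $\sigma g\mapsto\sigma\xi$, for $\sigma\in\Gamma_C$, is a well defined map from $G$ to $\overline D$. It is injective, since labels invert it, and its image is dense by Lemma~\ref{lem:closure}. We call it the \emph{placement} given by $\xi$.

\begin{lem}\label{lem:samebase}
The label of every special point lies in $P_b$.
\end{lem}

\begin{proof}
Otherwise there is a placement of some $G\subseteq P_{b'}$ with $b'\ne b$. It gives an almost $C$-definable linear order on $D\cup G$ in which both parts are dense. This situation is symmetric in $D$ and $G$, so we may assume $b'\not\subseteq b$.

Fix $d\in D$. Then $b'\not\subseteq\co(d)$, since $d\notin\co(C)\supseteq b'$. Take any finite number of conjugates $(C_i,D_i,G_i,b'_i)$ under $\Gamma_d$, with the $C_i$ independent over $d$. The bases $b'_i$ are distinct, so the $G_i$ are disjoint.

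Let $C^*=\bigcup_iC_i$, and let $D^*$ be the strong type of $d$ over $C^*$. Since $d\notin\co(C^*)$, Lemma~\ref{lem:nosplit} shows that $D^*$ is an infinite convex subset of each $D_i$. By Lemma~\ref{lem:unique} the induced orders on $D^*$ agree up to reversal. Fix one, so that $D^*$ is a line over $C^*$. The elements of $G_i$ that lie between points of $D^*$ give a dense set of points of $\overline{D^*}$. The point given by $g$ is $C^*g$-special, so its label is $g$. Hence different elements of $\bigcup_iG_i$ give different points. We have ordered a subset of $P$ with arbitrarily many disjoint definable dense subsets, contradicting few colours.
\end{proof}

\begin{prop}\label{prop:frame}
For each base $b$ there are a finite set $t\subseteq P_b$ and a partition of $P_b\setminus t$ into finitely many almost $bt$-definable \emph{blocks}, each of one of two kinds:
\begin{enumerate}
\item a strong type over $bt$ that is strongly minimal, that is, whose definable subsets are all finite or cofinite;
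\item a set $V$ with an almost $bt$-definable linear order, such that each strong type $D\subseteq V$ over $bt$ is dense in $V$, and the special points of $\overline D=\overline V$ are exactly the elements of $V$, each being its own label.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\subseteq P_b$ be a strong type over $b$. Let $\D$ be $D$ with all almost $b$-definable relations. It is $\omega$-categorical, NIP and of rank one. It is also primitive. Indeed, finite classes of an invariant equivalence relation are singletons, because $D\cap\acl(bf)=\{f\}$. If the classes are infinite, then there are finitely many, and so just one.

Suppose that $\D$ is stable. Let $F\subseteq D$ be finite and $f\in D\setminus F$. In $\D$, each element of the canonical base of the strong type of $f$ over $F$ is algebraic over $F$, and also over finitely many terms of a Morley sequence. Those terms lie outside $F$, so the coordinates of this element lie in $b$. Hence the type of $f$ over $F$ is the nonforking extension of the unique strong $1$-type of $\D$. Thus $D$ is an indiscernible set. The conjugates of an infinite and coinfinite definable subset would shatter every finite subset of $D$. As $\M$ is NIP, $D$ is strongly minimal in $\M$.

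If $\D$ is unstable, Fact~\ref{fact:simon}(2) orders $D$ using finitely many parameters from $D$. Let $t$ collect these parameters for all such $D$. Each strong type over $bt$ in $P_b\setminus t$ is now strongly minimal or a line.

Let $V$ be a maximal union of such lines that has an almost $bt$-definable order in which each of them is dense. Fix one of them, $D$. Every $v\in V$ is a special point of $\overline D=\overline V$ with label $v$. Conversely, let $\xi$ be special, and consider its placement $G\to\overline V$. By Lemma~\ref{lem:samebase}, $G\subseteq P_b\setminus t$, and the placement makes $G$ a line. If $G\not\subseteq V$, then the image is disjoint from $V$, as the labels show. We could then add $G$ to $V$. So $G\subseteq V$.

By Lemma~\ref{lem:unique} the placement is monotone. Hence it extends to a homeomorphism $h$ of $\overline V$ that commutes with $\Gamma_{bt}$. If $h$ were decreasing, its fixed point would be $bt$-special. If $h$ were increasing and moved some $g\in G$, the points $h^n(g)$ would be infinitely many $btg$-special points. So $h$ is the identity and $\xi\in V$.

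Finally, $V$ is the set of labels of the special points of $D$, which by Lemma~\ref{lem:unique} does not depend on the order chosen on $D$. So distinct maximal unions are disjoint.
\end{proof}

\noindent
We call $t$ a \emph{frame} for $b$. Conjugates of frames are frames. We choose them from finitely many orbits, so that their sizes, and the numbers of strong types over $bt$ in $P_b$, are bounded. The \emph{gaps} of a finite subset of a linear order are the open intervals, bounded or not, into which it cuts the order.

\begin{cor}\label{cor:cells}
Let $t$ be a frame for $b$, and let $b\cup t\subseteq C\subseteq B$ be closed sets.
\begin{enumerate}
\item The strong types over $B$ in $P_b\setminus B$ are the sets $D\setminus B$, for strongly minimal blocks $D$, and the sets $D\cap J$, where $D$ is a strong type over $bt$ in an ordered block $V$ and $J$ is a gap of $B\cap V$.
\item Let $\pi:W\to D$ be a cover of a strong type $D\subseteq P_b\setminus C$ over $C$. If $D$ lies in an ordered block $V$, assume that its gap of $C\cap V$ contains no element of $B$. Then $W\setminus\pi^{-1}(B)$ is a strong type over $B$.
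\end{enumerate}
\end{cor}

\begin{proof}
For ordered blocks both parts follow from Lemma~\ref{lem:nosplit}. A finite cover of a strongly minimal set has Morley rank one. Being a strong type, it has Morley degree one. So its elements outside $\acl(B)$ form one strong type over $B$.
\end{proof}

\subsection{The interpretation}

Fix a frame $t_b$ for each base $b$. Let $k$ bound the number of strong types over $bt_b$ in $P_b\setminus t_b$. Distribute the colours of $\Q_k$ among these strong types, giving at least one to each. By back and forth there is a bijection
\[
\theta_b:P_b\setminus t_b\to\Q_k
\]
that maps each strong type onto the union of its colours and is increasing on each ordered block. No coherence between different bases is required. Define
\[
\supp(a)=\{\theta_{f^-}(f): f\in\co(a),\ f\notin t_{f^-}\}.
\]
For $a\in M$ this set has at most $\rho$ elements. For finite $F\subseteq\Q_k$ put
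\[
B_F=\{f\in P:\supp(f)\subseteq F\},\qquad M_F=\{a\in M:\supp(a)\subseteq F\}.
\]
The set $B_F$ is downward closed, and $B_F\cap P_b=t_b\cup\theta_b^{-1}(F)$ for every base $b\subseteq B_F$. Coordinates have rank at most $\rho$, so induction on rank bounds $|B_F|$ in terms of $|F|$. Since $M_F=M\cap\acl(B_F)$, its size is also bounded in terms of $|F|$.

Say that a finite set $F'\supseteq F$ \emph{fills} $F$ if it has a point of every colour in every gap of $F$.

\begin{lem}\label{lem:fill}
If $F_{i+1}$ fills $F_i$ for all $i<\rho$, then every type over $M_{F_0}$ of an element of $M$ is realised in $M_{F_\rho}$.
\end{lem}

\begin{proof}
Suppose $\co(a)\not\subseteq B_{F_i}$. Take a minimal $f\in\co(a)\setminus B_{F_i}$. Its base $b$ and the frame $t_b$ lie in $B_{F_i}$. Choose $q\in F_{i+1}$ with the same colour as $\theta_b(f)$ and in the same gap of $F_i$. By Corollary~\ref{cor:cells}(1), an automorphism fixing $\acl(B_{F_i})$ sends $f$ to $\theta_b^{-1}(q)\in B_{F_{i+1}}$. It preserves the type of $a$ over $M_{F_0}$. The image of $a$ has fewer coordinates outside $B_{F_{i+1}}$ than $a$ has outside $B_{F_i}$. After at most $\rho$ steps none remain.
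\end{proof}

\begin{thm}\label{thm:main}
Let $\M$ be a \Fr{} limit over a binary signature, or more generally a \Fr{} limit of finite rank. The following are equivalent.
\begin{enumerate}
\item $\M$ is automatic.
\item $\M$ is NIP and has few colours.
\item $\M$ is interpretable in $\Q_k$ for some $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Binary limits have finite rank by Fact~\ref{fact:simon}(1). Section~3 shows that (1) implies (2), and (3) implies (1) by Fact~\ref{fact:aut}. Assume (2).

For each $E\subseteq\Q_k$ with $|E|\le\rho$, list the elements of $M$ with support exactly $E$ as $a(E,1),\dots,a(E,n_E)$. For $G\subseteq\Q_k$ with $|G|\le r\rho$, the \emph{pattern} of $G$ is the substructure on $M_G$, with each $a(E,i)$ renamed $(E,i)$ and $G$ identified with $\{1,\dots,|G|\}$ in increasing order. There are finitely many patterns. The \emph{colour word} of $G$ lists the colours of its points in increasing order.

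Each finite $F\subseteq\Q_k$ has an embedding $h:F\to\Q_k$ such that the pattern of $h(G)$, for $G\subseteq F$, depends only on the colour word of $G$. To see this, take infinitely many successive groups of points, each with one point of every colour. Colour each set of at most $r\rho$ groups by the patterns of all its transversals. Apply Ramsey's theorem, and choose one point from each of $|F|$ homogeneous groups.

Exhaust $\Q_k$ by a chain of finite sets. One assignment of patterns to colour words occurs for infinitely many of them, and so works for every finite $F$. This assignment defines a structure $\NN$. Its elements are the pairs $(E,i)$, where $|E|\le\rho$ and the range of $i$ is prescribed by the colour word of $E$. An atomic relation among at most $r$ pairs is read from the pattern assigned to the union of their first components. Let $N_F$ consist of the pairs with $E\subseteq F$. For every finite $F$ there is then an embedding $h:F\to\Q_k$ such that
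\begin{equation}\label{eq:iso}
(E,i)\mapsto a(h(E),i)\quad\text{is an isomorphism from }N_F\text{ onto }M_{h(F)}.
\end{equation}
The elements of $\NN$ are increasing tuples of bounded length with tags from a finite set, and its relations depend only on order, colours and tags. So $\NN$ is interpretable in $\Q_k$.

By \eqref{eq:iso}, the age of $\NN$ is contained in that of $\M$. Consider a finite $S\subseteq N_{F_0}$ and a one-point extension of $S$ in the age of $\M$. Choose $F_1,\dots,F_\rho$ as in Lemma~\ref{lem:fill}, and apply \eqref{eq:iso} to $F_\rho$. By homogeneity the extension is realised in $\M$ over the image of $S$. Since $h(F_{i+1})$ fills $h(F_i)$, it is realised in $M_{h(F_\rho)}$. Hence it is realised over $S$ in $N_{F_\rho}$. A back and forth argument now gives $\NN\cong\M$.
\end{proof}

\begin{example}
Neither condition in (2) can be omitted. The random graph has the independence property but interprets no infinite linear order, so it has few colours. The limit of the finite sets with two linear orders is NIP. It does not have few colours, because disjoint intervals of one order are dense in the other.
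\end{example}

\begin{example}
The hypothesis on rank is needed already in arity three. Take a copy of $\Q$, let a new copy branch off at each of its points, and repeat this in the new copies indefinitely. Call the right ends of the copies leaves. Let $C(x;y,z)$ say that the path to the leaf $x$ departs from the paths to $y$ and $z$ before these separate. This is the homogeneous binary branching $C$-relation. A leaf is named by the word $q_1\#q_2\#\cdots\#q_s$ listing its branching points, each written in a presentation of $\Q$. To evaluate $C$ one only compares rationals that start at the same position, so the structure is automatic. The leaves beyond any branching point contain an infinite definable family of disjoint sets of the same form. So the rank is infinite, and the structure is not interpretable in any $\Q_k$.
\end{example}

\section{The Isomorphism Problem}

\noindent
Two \Fr{} limits are non-isomorphic just when some finite structure embeds in only one of them. For automatic presentations such a witness can be found by search. We now provide finite witnesses for isomorphism. They rest on the fact that a type over a finite set is controlled by boundedly many parameters. In the three lemmas below $\M$ satisfies the standing assumptions of Section~4, and all bounds depend only on $\M$.

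\begin{lem}\label{lem:interval}
Let $t$ be a frame for $b$, let $D$ be a strong type over $bt$ in an ordered block $V$, and let $u<u'$ be in $V$. Then $I=D\cap(u,u')$ is almost $buu'$-definable.
\end{lem}

\begin{proof}
Let $c$ be the code of $I$. Since $\co(c)\subseteq b\cup t\cup\{u,u'\}$, we must show that $\co(c)$ avoids $t$. By independence there are conjugates $t',t''$ of $t$ over $b$ that are disjoint from each other and from $t\cup\{u,u'\}$.

Suppose first that $(u,u')$ avoids $t'$. Then $I$ is a strong type over $B=b\cup t\cup t'\cup\{u,u'\}$, and it is not strongly minimal. By Corollary~\ref{cor:cells}(1) for the frame $t'$, it is cut out by a gap with at most two endpoints in $B$. So $\co(c)$ has at most two elements outside $b\cup t'$. These are $u$ and $u'$, because both are $btc$-special. Hence $\co(c)$ avoids $t$. The same argument applies with $t''$.

In general, $(u,u')$ is a finite union of open intervals with endpoints in $V\setminus(t'\cup t'')$, each containing at most one point of $t'\cup t''$. The first case applies to each of them, and $c$ is definable over the resulting codes.
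\end{proof}

\begin{lem}\label{lem:onestep}
Let $B$ be closed, and let $g\notin B$ be a coordinate with base $b\subseteq B$. There is a closed set $C_0$ of bounded size, with $b\subseteq C_0\subseteq B$, such that the following holds. Let $C$ be closed with $C_0\subseteq C\subseteq B$. Let $w\in\acl(Cg)$ be a tuple with $g$ as an entry, $W$ its strong type over $C$, and $\pi$ the projection to that entry. Then $W\setminus\pi^{-1}(B)$ is a strong type over $B$.
\end{lem}

\begin{proof}
Choose a frame $t$ for $b$ with $g\notin t$. Let $C_0$ consist of $b$, of $B\cap t$, of the least and greatest elements of $B$ in each ordered block, and of the nearest elements of $B$ on either side of $g$ if its block is ordered, whenever these exist. Obtain $X$ from $P_b$ by removing the bounded gaps of $C_0$ in all ordered blocks, except a gap containing $g$. The remaining gaps contain no elements of $B$. By Lemma~\ref{lem:interval}, $X$ is almost $C_0$-definable, so $\pi(W)\subseteq X$.

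Let $Y$ be the strong type of $w$ over $B$, and let $Y'$ be the union of the strong types over $Ct$ that meet $Y$. Each of these is a singleton, or satisfies the hypothesis of Corollary~\ref{cor:cells}(2) for $Ct\subseteq Bt$. So $Y'\setminus Y$ is contained in $\pi^{-1}(B)$, a finite subset of $\acl(B)$. Thus $Y'$ is both almost $B$-definable and almost $Ct$-definable. The coordinates of its code lie in $B\cap(C\cup t)=C$. Hence $Y'=W$, and $Y=W\setminus\pi^{-1}(B)$.
\end{proof}

\noindent
For $C\subseteq B$, say that $a$ is \emph{based on $C$ in $B$} if $a\perp_C B$, and every $a'$ in the strong type of $a$ over $C$ with $a'\perp_C B$ lies in the strong type of $a$ over $B$.

\begin{lem}\label{lem:based}
For each $a\in M$ and each closed $B$, there is a closed $C\subseteq B$ of bounded size such that $a$ is based on $C$ in $B$.
\end{lem}

\begin{proof}
List $\co(a)\setminus B$ as $g_1,\dots,g_s$ so that each $B_i=B\cup\{g_1,\dots,g_i\}$ is closed. Here $s\le\rho$. Let $E_i$ be the set provided by Lemma~\ref{lem:onestep} for $g_i$ and $B_{i-1}$. Put
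\[
C=B\cap(\co(a)\cup E_1\cup\dots\cup E_s),\qquad C_i=C\cup\{g_1,\dots,g_i\}.
\]
These sets are closed, and $E_i\subseteq C_{i-1}\subseteq B_{i-1}$. We show by induction on $i$ that every tuple $w\in\acl(C_i)$ with $g_1,\dots,g_i$ among its entries is based on $C$ in $B$. Independence is clear, as is the case $i=0$.

For $i>0$, let $W$ be the strong type of $w$ over $C_{i-1}$. Let $e$ consist of $g_1,\dots,g_{i-1}$ and the code of $W$. Suppose $\sigma\in\Gamma_C$ and $\sigma w\perp_C B$. Since $e\in\acl(Cw)$, also $\sigma e\perp_C B$. By induction there is $\tau\in\Gamma_B$ with $\tau\sigma e=e$. Then $\tau\sigma w\in W$ and $\tau\sigma g_i\notin B_{i-1}$. By Lemma~\ref{lem:onestep}, $\tau\sigma w$ has the strong type of $w$ over $B_{i-1}$. So $\sigma w$ has the strong type of $w$ over $B$.

Finally take $w=(a,g_1,\dots,g_s)$, which is algebraic over $a$.
\end{proof}

\begin{thm}\label{thm:iso}
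There is an algorithm that, given automatic presentations of two \Fr{} limits of finite rank, decides whether they are isomorphic. In particular, isomorphism is decidable for automatic \Fr{} limits over binary signatures.
\end{thm}

\begin{proof}
Let $\A$ and $\B$ be the presentations, with domains $A$ and $B$. Write $A_{<x}$ for the finite set of elements that precede $x$ length-lexicographically. A \emph{certificate} for $(\A,\B)$ consists of positive integers $m,k$ and a quantifier-free formula $\delta(x,\bar z,\bar y)$, with $|\bar z|=m$ and $|\bar y|=r-1$, satisfying three conditions.
\begin{enumerate}
\item For every $x\in A$ other than the first, there is $\bar z$ from $A_{<x}$ such that $\delta(x,\bar z,\bar y)$ holds for all $\bar y$ from $A_{<x}$.
\item For all $\bar z$ from $B$ and all $n$, there are $x_1,\dots,x_k\in B$ with the following property. For each $x\in B$ there is $i$ such that $x\bar y$ and $x_i\bar y$ have the same atomic type for all $\bar y$ from $B^{\le n}$ satisfying $\delta(x,\bar z,\bar y)$.
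\item Every substructure of $\A$ with at most $1+m+k(r-1)$ elements embeds in $\B$.
\end{enumerate}
These conditions are decidable by Fact~\ref{fact:aut}(1).

\emph{If there is a certificate, then $\A$ embeds in $\B$.} We embed the elements in order, using (3) for the first. Let $h$ embed $A_{<x}$. Take $\bar z$ from (1). Take $x_1,\dots,x_k$ from (2), for $h\bar z$ and an $n$ such that $B^{\le n}$ contains the image of $h$. Suppose that no $x_i$ can serve as the image of $x$. Then for each $i$ there is $\bar y_i$ from $A_{<x}$ such that $(x,\bar y_i)$ and $(x_i,h\bar y_i)$ have different atomic types. By (3) and the homogeneity of $\B$, there is $x'\in B$ such that $(x',h\bar z,h\bar y_1,\dots,h\bar y_k)$ has the atomic type of $(x,\bar z,\bar y_1,\dots,\bar y_k)$. Then $\delta(x',h\bar z,h\bar y_i)$ holds for every $i$, and $x'$ violates (2).

\emph{If $\A\cong\B$, then there is a certificate.} By Theorem~\ref{thm:main} the preceding lemmas apply. Let $\delta(x,\bar z,\bar y)$ say that every $x'$ in the strong type of $x$ over $\bar z$ with $x'\perp_{\bar z}\bar y$ has the same type as $x$ over $\bar y$. This relation is invariant under automorphisms, so it has a quantifier-free definition. Let $m\ge1$ be a bound for Lemma~\ref{lem:based}, and let $k$ bound the number of strong types of elements over an $m$-tuple.

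Condition (3) is clear. For (2), choose in each strong type over $\bar z$ an element independent of $B^{\le n}$ over $\bar z$. For (1), let $F=A_{<x}$, and let $x$ be based on $C$ in $\co(F)$, with $|C|\le m$. Choose $\bar z$ from $F$ with $C\subseteq\co(\bar z)$. Let $\bar y$ be from $F$, and let $x'$ be as in the definition of $\delta$. Moving $x'$ within its strong type over $\bar z\bar y$, we may assume $x'\perp_{\bar z}F$. Also $x'\perp_C\bar z$, because the same holds for $x$. So $x'\perp_C F$, and $x'$ has the type of $x$ over $F$. This proves (1).

The algorithm runs two searches in parallel. One looks for a finite structure that embeds in exactly one of $\A$ and $\B$. The other looks for certificates for both $(\A,\B)$ and $(\B,\A)$. A \Fr{} limit is determined by its age, so the first search succeeds exactly when $\A\not\cong\B$, and the second exactly when $\A\cong\B$.
\end{proof}

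\end{document}
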